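\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bi}{\mathbf i}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bro}{{\boldsymbol\rho}}
\newcommand{\V}{\mathsf V}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\md}{\text{-}\mathrm{mod}}

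\title{Cyclotomic Hecke Algebras as Truncations of Hecke Algebras of Type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every cyclotomic Hecke algebra with integral parameters at a root of unity is Morita equivalent to a quotient of an idempotent truncation of a Hecke algebra of type $A$. The field and the quantum characteristic are unchanged, and the rank grows quadratically. In the degenerate case the larger algebra is the group algebra of a symmetric group.

Consequently, in every characteristic, the decomposition matrices of Ariki--Koike algebras and of affine Hecke algebras of type $A$ are submatrices of those of finite Hecke algebras of type $A$. The embedding is explicit: the components of a multipartition are placed in notches cut out of a large staircase.
\end{abstract}
\maketitle

\section*{Introduction}

Replacing an algebra $A$ by $EAE$, for an idempotent $E$, discards some simple modules and keeps the multiplicities of the rest. What can be reached in this way depends a great deal on $A$. Spencer \cite{Sp2} studies such truncations of the Temperley--Lieb algebra in mixed characteristic, and proposes doing the same for larger families of cellular algebras. For the Temperley--Lieb algebra the range is narrow, since its decomposition numbers are all $0$ or $1$ \cite{Sp1,MSS}. Here we truncate the Hecke algebra $\HH_N$ of the symmetric group, of which the Temperley--Lieb algebra is a quotient.

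We compare it with the cyclotomic Hecke algebras $\HH_n^\Lambda$ \cite{AK}. These depend on a dominant weight $\Lambda$ of some level $\ell$. Level one gives $\HH_n$, level two gives type $B$, and as $\Lambda$ grows one sees all finite-dimensional modules with integral eigenvalues over the affine Hecke algebra. Over $\mathbb C$ their decomposition numbers are given by canonical bases \cite{LLT,Ar}. In positive characteristic they are much less well behaved \cite{Wi,Spe,GLTV}, and it is natural to ask whether raising the level makes matters worse.
\begin{enumerate}
\item Can the modules of $\HH^\Lambda_n$ be found among those of a Hecke algebra of type $A$?
\item Is each decomposition number of $\HH_n^\Lambda$ a decomposition number of type $A$?
\item Does each of its adjustment numbers already occur in type $A$?
\end{enumerate}
The answer to all three questions is yes.

\begin{maintheorem}
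Let $\F$ be any field and fix a quantum characteristic $2\le e<\infty$. Let $\Lambda$ have level $\ell$, and let $n\ge1$. There are an integer $N\le 32e\ell^2n^2$, an idempotent $E\in\HH_N$ and an exact functor
\[
\Phi:\HH_n^\Lambda\md\longrightarrow E\HH_NE\md
\]
with the following properties.
\begin{enumerate}[(i)]
\item The functor $\Phi$ is fully faithful and its image is closed under subquotients. Hence $\HH_n^\Lambda$ is Morita equivalent to a quotient of $E\HH_NE$.
\item There are injections $\bla\mapsto\hat\lambda$, from $\ell$-multipartitions of $n$ to partitions of $N$, and $L\mapsto\hat L$, from simple $\HH_n^\Lambda$-modules to simple $\HH_N$-modules, such that $\Phi(L)\cong E\hat L$ and the graded decomposition numbers satisfy
\[
[S^{\hat\lambda}:\hat L]_v=v^{c(\bla)}\,[S^\bla:L]_v .
\]
\end{enumerate}
The data $N$, $\hat\lambda$ and $c(\bla)\in\Z$ are explicit and independent of $\F$.
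\end{maintheorem}

Thus the decomposition problem for all levels together is equivalent to the problem at level one. Combined with a theorem of Maksimau, the result also shows that the symmetric groups in characteristic $p$ contain, in this sense, every block of a cyclotomic Hecke algebra in mixed characteristic $(e,p)$ with $e\le p$.

\vspace{1em}\noindent
Dipper and James \cite{DJ} reduced type $B$ to type $A$ when the two cyclotomic parameters lie in different $q$-orbits. Dipper and Mathas \cite{DM} reduced arbitrary parameters to the case of a single orbit. Those arguments say nothing about a single orbit, which is the case treated here. The result nearest in spirit to ours is Erdmann's theorem \cite{Er} that decomposition numbers of Schur algebras are decomposition numbers of symmetric groups.

Comparisons between levels are known for families of multipartitions that differ only in nodes of one residue, or of non-adjacent residues \cite{Kl,CMT,BS}. Cuspidal modules have been realised through skew Specht modules and RoCK blocks \cite{MNSS}. Subdivision \cite{Ma,Qi} compares different values of $e$. Our theorem places no condition on the multipartitions or the blocks, and it keeps $e$ fixed.

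The proof uses the quiver Hecke presentation. Its main tool is that convolution with certain modules preserves submodule lattices, once one restricts to ladder words. For determinantal modules this is a form of the localisation theory of Kashiwara, Kim, Oh and Park \cite{KKOP}. We prove what we need directly, following ideas from \cite{KK,KKKO}. The new ingredient is a partition $\kappa$, a staircase with $\ell$ notches. Its Specht module has exactly one ladder word, and its notches behave like the components of a multipartition. The functor $\Phi$ is convolution with $S^\kappa$ followed by truncation.

\vspace{1em}\noindent
Section~\ref{sec:notation} lists the standard facts that we use. Section~\ref{sec:ladder} introduces ladder characters, and Section~\ref{sec:frozen} proves the statement on submodule lattices. The partition $\kappa$ is built in Section~\ref{sec:notch} and the Main Theorem is proved in Section~\ref{sec:functor}. Sections~\ref{sec:cons} and~\ref{sec:further} contain consequences and questions.

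\section{Notation for Quiver Hecke Algebras}\label{sec:notation}

\subsection{The Algebras}
Let $I=\Z/e\Z$. The simple roots and fundamental weights satisfy
\[
(\alpha_i,\alpha_j)=2\delta_{i,j}-\delta_{i,j+1}-\delta_{i,j-1},\qquad (\Lambda_i,\alpha_j)=\delta_{i,j}.
\]
Integer subscripts are read modulo $e$. For $\beta=\sum\beta_i\alpha_i$ of height $n$, let $R(\beta)$ be the quiver Hecke algebra over $\F$ \cite{KL,Ro}, with the conventions of \cite{BK1}. Its generators are idempotents $1_\bi$, indexed by words $\bi\in I^n$ of content $\beta$, together with $y_r$ and $\psi_r$. We have $\deg y_r=2$ and $\deg\psi_r1_\bi=-(\alpha_{i_r},\alpha_{i_{r+1}})$. Its defining polynomials are $Q_{ij}(u,u')=\pm(u-u')^{-(\alpha_i,\alpha_j)}$ for $i\neq j$. Put $R_n=\bigoplus_\beta R(\beta)$.

For $\Lambda=\Lambda_{g_1}+\dots+\Lambda_{g_\ell}$ with $0\le g_j<e$, set
\[
\HH_n^\Lambda=R_n/\big\langle y_1^{(\Lambda,\alpha_{i_1})}1_\bi\big\rangle,\qquad \HH_n=\HH_n^{\Lambda_0}.
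\]
By \cite{BK1}, if $q\in\F^\times$ has order $e$, then $\HH^\Lambda_n$ is the Ariki--Koike algebra with parameters $q^{g_1},\dots,q^{g_\ell}$. If $e=\operatorname{char}\F$, it is the degenerate cyclotomic Hecke algebra, and $\HH_n=\F\mathfrak S_n$.

Apart from modules built from the regular module $R_n$, our modules are finite-dimensional with each $y_r$ acting nilpotently. We write $\dim_v$ for graded dimension and $[a]!$ for the balanced quantum factorial. For an ungraded module, formulae are read at $v=1$. A \emph{word of} $X$ is a word $\bi$ with $1_\bi X\ne0$.

\subsection{Convolution and Simple Modules}
The convolution $X\circ Y$ is associative and exact in each variable. It equals $\bigoplus_w\psi_w(X\otimes Y)$, where $w$ runs over shuffles. Its character is given by the shuffle lemma and its restrictions have Mackey filtrations \cite[\S2]{KL}.

We use the following from \cite[\S3.2]{KL}. Simple modules are absolutely simple, and their ungraded characters are linearly independent. Each has a unique grading for which its character is invariant under $v\mapsto v^{-1}$, and we always use that grading. Let $L$ be simple, and let $\varepsilon$ be maximal such that a word of $L$ begins with $i^\varepsilon$. Then the sum of the corresponding weight spaces is $L(i^\varepsilon)\boxtimes L'$, where $L'$ is simple and has no word beginning with $i$. Moreover $L$ is the unique simple quotient of $L(i^\varepsilon)\circ L'$, up to shift.

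The intertwiners of \cite[\S1.3]{KKK} give homomorphisms $\RR_{X,Y}:X\circ Y\to Y\circ X$. They are natural in both variables. If $X$ and $Y$ have contents $\beta$ and $\gamma$, they have these properties.
\begin{enumerate}[(R1)]
\item $\RR_{X,Y}$ has degree $-(\beta,\gamma)+2\sum_i\beta_i\gamma_i$, and $\RR_{X\circ X',Y}=(\RR_{X,Y}\circ1)(1\circ\RR_{X',Y})$.
\item Modulo shorter shuffles, $\RR_{X,Y}(x\otimes x')=\pm\psi_w\prod(y_a-y_b)\,(x'\otimes x)$. Here $w$ is the longest shuffle. The product is over pairs of strands of equal residue, one from each factor.
\item $\RR_{Y,X}\RR_{X,Y}$ is induced from multiplication by $\prod Q_{i_ai_b}(y_a,y_b)$ on $X\boxtimes Y$. The product is over such pairs of unequal residue.
\end{enumerate}

\subsection{Specht Modules}
A node of a multipartition $\bla$ is a triple $(j,r,c)$, giving its component, row and column, with $r,c\ge0$. Its \emph{height} is
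\[
h(j,r,c)=g_j+(e-1)r+c,
\]
and its residue is its height modulo $e$. A \emph{$k$-node} is a node of residue $k$. One node is \emph{below} another if it is in a later component, or in a later row of the same component.

The graded Specht module $S^\bla$ of $\HH^\Lambda_n$ has
\begin{equation}\label{eq:BKW}
\dim_v1_\bi S^\bla=\sum_{\mathfrak t}v^{\deg\mathfrak t},
\end{equation}
summed over standard tableaux with residue sequence $\bi$ \cite{BKW}. To compute $\deg\mathfrak t$, add the nodes in order. Each node contributes the number of addable nodes of its residue below it, minus the number of removable ones.

We need three more facts.
\begin{enumerate}[(S1)]
\item In the ungraded Grothendieck group, $[\HH_n^\Lambda]=\sum_\bla(\dim S^\bla)[S^\bla]$ \cite{HM1}.
\item Let $F_i$ be $i$-induction, so that $F_iX$ is the largest cyclotomic quotient of $X\circ R(\alpha_i)$. Then $[F_iS^\bla]$ is the sum of the classes of the Specht modules obtained by adding an $i$-node \cite{HM2}.
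\item The number of simple $\HH^\Lambda_n$-modules of content $\beta$ is the multiplicity of the weight $\Lambda-\beta$ in the irreducible $\widehat{\mathfrak{sl}}_e$-module of highest weight $\Lambda$ \cite{BK2}.
\end{enumerate}

\section{Ladder Characters}\label{sec:ladder}

Fix $K\ge e-1$. For $\ba=(a_0,\dots,a_K)\in\N^{K+1}$ put
\[
\bi(\ba)=0^{a_0}1^{a_1}\cdots K^{a_K},\qquad |\ba|=\sum_k a_k\alpha_k,
\]
with letters read modulo $e$. We call $\bi(\ba)$ a \emph{ladder word}, and its $K+1$ blocks its \emph{syllables}. Each syllable carries a nil-Hecke algebra. Choose a primitive homogeneous idempotent in each, and let $1_{[\ba]}$ be their product. Then $1_{\bi(\ba)}X$ is a sum of $\prod a_k!$ shifted copies of $1_{[\ba]}X$.

\begin{definition}
The \emph{ladder character} of $X$ is $\chi(X)=\sum_\ba\chi_\ba(X)t^\ba$, where
\[
\chi_\ba(X)=\frac{\dim_v1_{\bi(\ba)}X}{\prod_k[a_k]!}.
\]
Let $E_K$ be the sum of the $1_\bi$ over the distinct ladder words of a given length. The \emph{visible part} of $X$ is $\V X=E_KX$. The module $X$ is \emph{visible} if $\V X\ne0$, and \emph{invisible} otherwise.
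\end{definition}

The functor $\V$ is exact, and $\chi_\ba(X)$ is $\dim_v1_{[\ba]}X$ up to a power of $v$. Define
\[
f_k(\bb)=b_k+\sum_{k'<k}(\alpha_k,\alpha_{k'})b_{k'},\qquad
\langle\ba,\bb\rangle=\sum_ka_kf_k(\bb).
\]
Then $\langle\ba,\bb\rangle+\langle\bb,\ba\rangle=(|\ba|,|\bb|)$.

\begin{lemma}\label{lem:shuffle}
We have
\[
\chi(X\circ Y)=\sum_{\ba,\bb}v^{-\langle\ba,\bb\rangle}\chi_\ba(X)\chi_\bb(Y)\,t^{\ba+\bb}.
\]
In particular $X\circ Y$ is invisible if either factor is.
\end{lemma}
\begin{proof}
Consider a shuffle that produces a ladder word. Suppose that syllable $k$ receives $a_k$ letters from $X$ and $b_k$ letters from $Y$. The crossings between different syllables have total degree $-\sum_{k'<k}(\alpha_k,\alpha_{k'})a_kb_{k'}$. The shuffles inside syllable $k$ contribute $v^{-a_kb_k}[a_k+b_k]!/[a_k]![b_k]!$.
\end{proof}

Order the exponents $\ba$ lexicographically.

\begin{lemma}\label{lem:leading}
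If $L$ is simple and visible, then $\chi(L)=t^{\ba(L)}+(\text{smaller terms})$, and $\ba(L)$ determines $L$.
\end{lemma}
\begin{proof}
Let $\chi^{\ge k}$ be $\chi$ with $t_0,\dots,t_{k-1}$ set to zero. We prove the statement for $\chi^{\ge k}$ by descending induction. It is trivial for $k=K+1$.

Suppose $\chi^{\ge k}(L)\ne0$, and take $\varepsilon$ and $L'$ as in Section~\ref{sec:notation} for $i=k$. Since $L$ is a quotient of $L(i^\varepsilon)\circ L'$, Lemma~\ref{lem:shuffle} gives $\chi^{\ge k}(L')\ne0$. No word of $L'$ begins with $i$, so $\chi^{\ge k}(L')=\chi^{\ge k+1}(L')$. This nonzero polynomial is the coefficient of $t_k^\varepsilon$ in $\chi^{\ge k}(L)$, and no higher power of $t_k$ occurs. Finally, $\varepsilon$ and $L'$ determine $L$.
\end{proof}

A \emph{ladder tableau} of shape $\bla$ is a function $T$ from the nodes to $\{0,\dots,K\}$ that increases strictly along rows and columns and satisfies $T(x)\equiv h(x)\pmod e$. A step to the right raises $T$ by at least $1$, and a step down raises it by at least $e-1$. Hence
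\begin{equation}\label{eq:delay}
T-h\text{ takes values in }e\N\text{ and increases weakly along rows and columns.}
\end{equation}
Let $\ba(T)$ count the entries of each size. Let $T_{\le k}$ and $T_{<k}$ be the shapes occupied by the entries $\le k$ and $<k$. For a node $x$ with $T(x)=k$, put
\begin{align*}
d(T,x)={}&\#\{\text{addable $k$-nodes of $T_{\le k}$ below }x\}\\
&-\#\{\text{removable $k$-nodes of $T_{<k}$ below }x\},
\end{align*}
and let $d(T)=\sum_xd(T,x)$.

A standard tableau with residue sequence $\bi(\ba)$ is a ladder tableau $T$ with $\ba(T)=\ba$, together with an ordering of the nodes in each syllable. In \eqref{eq:BKW}, the orderings of syllable $k$ contribute a factor $[a_k]!$. Therefore
\begin{equation}\label{eq:specht}
\chi(S^\bla)=\sum_Tv^{d(T)}t^{\ba(T)}.
\end{equation}

\section{Frozen Modules}\label{sec:frozen}

\subsection{Frozen Sequences}
\begin{definition}
A sequence $\bm\in\Z^{K+1}$ is \emph{frozen of type} $\xi\in\bigoplus_i\Z\Lambda_i$ if $f_k(\bm)=(\xi,\alpha_k)$ for all $k$. A graded module $M$ is \emph{frozen} if $\chi(M)=v^ct^\bm$ for some integer $c$ and some frozen $\bm$.
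\end{definition}

There is a unique frozen sequence $\bm(\xi)$ of each type, and it is additive in $\xi$. For $\bm=\bm(\xi)$ we have
\begin{equation}\label{eq:pair}
\langle\ba,\bm\rangle=(\xi,|\ba|),\qquad\langle\bm,\ba\rangle=(|\bm|-\xi,|\ba|).
\end{equation}
So if $M$ is frozen and $X$ has a single content, then $\chi(X\circ M)$ and $\chi(M\circ X)$ both equal $t^\bm\chi(X)$ up to a power of $v$.

For $g\ge0$, let $n^g_k$ be the number of pairs $(r,c)\in\N^2$ with $g+(e-1)r+c=k$.

\begin{lemma}\label{lem:frozen}
For $0\le g<e$ we have $\bm(\Lambda_g)=(n^g_k)_k$. The constant sequences are frozen, and so is $(n^0_{H+k})_k$ for every $H\ge0$.
\end{lemma}
\begin{proof}
Extend sequences by zero to negative indices. Then
\[
f_k(\bm)-f_{k-e}(\bm)=m_k-m_{k-1}-m_{k-e+1}+m_{k-e}.
\]
So $\bm$ is frozen exactly when the right side vanishes for $e\le k\le K$. This holds for constant sequences. Since
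\[
\sum_kn^g_ku^k=\frac{u^g}{(1-u)(1-u^{e-1})},
\]
the right side equals $\delta_{k,g}$ for the sequence $n^g$. The remaining claims follow.
\end{proof}

For a nonzero dominant weight $\Omega=\sum_j\Lambda_{g_j}$, let $\bro$ be the multipartition consisting of all nodes of height at most $K$. Put $M_\Omega=S^\bro$.

\begin{lemma}\label{lem:real}
The module $M_\Omega$ is frozen of type $\Omega$. Both $M_\Omega$ and $M_\Omega\circ M_\Omega$ are simple.
\end{lemma}
\begin{proof}
Every row of $\bro$ ends at height $K$, so by \eqref{eq:delay} the only ladder tableau is $T=h$. By Lemma~\ref{lem:frozen} it has $\ba(T)=\bm(\Omega)$. Write $\bm=\bm(\Omega)$. The equations $f_k(\bm)=(\Omega,\alpha_k)$ say that
\[
\Omega-|\bm|=s_K\cdots s_1s_0\Omega .
\]
By (S3) there is only one simple module of this content and cyclotomic weight $\Omega$. As $1_{[\bm]}M_\Omega$ is one-dimensional, that module occurs once in $M_\Omega$. So $M_\Omega$ is simple. Finally, $M_\Omega\circ M_\Omega$ has the same ungraded character as the simple module $M_{2\Omega}$.
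\end{proof}

\subsection{A Braiding}
The next lemma is a version of the braider of \cite{KKOP}. The map $r'$ in its proof comes from \cite{KK}.

\begin{lemma}\label{lem:braid}
Let $M=M_\Omega$. There are homomorphisms $r_X:X\circ M\to M\circ X$, natural in $X$, such that
\[
r_{X\circ Y}=(r_X\circ1)(1\circ r_Y)
\]
and $r_X$ is bijective on visible parts.
\end{lemma}
\begin{proof}
Let $M$ have content $\gamma$, and let $d$ be the height of $\gamma$. Put $\omega_i=(\Omega,\alpha_i)$, so that $\gamma_i\ge\omega_i$. Central elements of positive degree act as zero on the simple module $M$. In particular this applies to polynomials without constant term that are symmetric in the dots of each residue.

\textbf{Step 1.} \textit{Write $R(\alpha_i)=\F[x]$. Then $\RR_{\F[x],M}$ is divisible by $x^{\gamma_i-\omega_i}$.}

Restrict $M\circ\F[x]$ to $R(\alpha_i)\otimes R(\gamma)$. The shuffles other than the longest span a submodule $U$, with quotient $\F[x]\boxtimes M$. On $U$ the first strand is the first strand of $M$, so $y_1^{\omega_i}U=0$. Therefore
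\[
u\otimes m\longmapsto y_1^{\omega_i}\psi_1\cdots\psi_d(m\otimes u)
\]
is $R(\alpha_i)\otimes R(\gamma)$-linear. It induces a homomorphism $r':\F[x]\circ M\to M\circ\F[x]$ that commutes with right multiplication by $x$.

By (R2), $\RR_{\F[x],M}(1\otimes m)$ is congruent modulo $U$ to $\pm\psi_1\cdots\psi_d(m\otimes x^{\gamma_i})$. So, for the appropriate sign, the homomorphism
\[
\RR_{\F[x],M}\mp r'x^{\gamma_i-\omega_i}
\]
sends $\F[x]\boxtimes M$ into $U$. On the image of $\F[x]\boxtimes M$, the element $y_1$ acts as right multiplication by $x$, which is injective. On $U$ it is nilpotent. Hence this homomorphism is zero.

\textbf{Step 2.} \textit{Definition of $r_X$.}

The element
\[
z_\beta=\sum_\bi\prod_ay_a^{\gamma_{i_a}-\omega_{i_a}}1_\bi
\]
is central in $R(\beta)$. It acts injectively on the projective right $R(\beta)$-module $M\circ R(\beta)$. We have $R(\beta)1_\bi=R(\alpha_{i_1})\circ\dots\circ R(\alpha_{i_n})$. So Step 1 and (R1) give $\RR_{R(\beta),M}=rz_\beta$ for a unique bimodule map $r$. Put $r_X=r\otimes_{R(\beta)}X$. This is natural in $X$, and the formula for $r_{X\circ Y}$ follows from (R1).

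\textbf{Step 3.} \textit{Bijectivity on visible parts.}

The element in (R3) acts on each $1_\bi R(\beta)\boxtimes M$ as a signed monomial in the dots of the first factor. That action is injective, so $r$ is injective. By (R1), $r$ has degree $2(\Omega,\beta)-(\beta,\gamma)$. By Lemma~\ref{lem:shuffle} and \eqref{eq:pair},
\[
\chi(M\circ R(\beta))=v^{2(\Omega,\beta)-(\beta,\gamma)}\,\chi(R(\beta)\circ M).
\]
Each graded piece is finite-dimensional, so $r$ is bijective on visible parts. This remains true after tensoring with $X$.
\end{proof}

\subsection{Submodules}
The first half of the following proof adapts the argument of \cite{KKKO}.

\begin{proposition}\label{prop:lattice}
Let $M$ be frozen and let $X$ be any module. For every submodule $W\subseteq M\circ X$ there is a submodule $Y\subseteq X$ with $\V W=\V(M\circ Y)$.
\end{proposition}
\begin{proof}
We may assume that $M$ and $X$ each have a single content.

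\textbf{Case $M=M_\Omega$.} Put $W'=r_X^{-1}(W)\subseteq X\circ M$. Then $r_X$ maps $\V W'$ bijectively onto $\V W$.

The map $r_M$ is a nonzero endomorphism of the absolutely simple module $M\circ M$, so it is a nonzero scalar. Thus $r_{X\circ M}$ is a nonzero multiple of $r_X\circ1$. By naturality it sends $W'\circ M$ into $M\circ W'$. Hence
\begin{equation}\label{eq:hex}
r_X(W')\circ M\subseteq M\circ W'\qquad\text{inside }M\circ X\circ M.
\end{equation}

Let $Y=\{x\in X:x\otimes M\subseteq W'\}$. This is a submodule of $X$, and $Y\circ M\subseteq W'$. Write an element of $r_X(W')$ as $\sum_w\psi_wu_w$, with $u_w\in M\otimes X$. Shuffles of $M$ with $X$ are among the shuffles of $M$ with $X\circ M$. So \eqref{eq:hex} and the direct sum decomposition by shuffles give $u_w\otimes m\in M\otimes W'$ for all $m\in M$. That is, $u_w\in M\otimes Y$.

We have shown that $r_X(W')\subseteq M\circ Y$, and so $\V W\subseteq\V(M\circ Y)$. On the other hand,
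\[
\dim\V W=\dim\V W'\ge\dim\V(Y\circ M)=\dim\V(M\circ Y).
\]
Equality follows.

\textbf{General case.} Let $M$ have type $\xi$. Choose nonzero dominant weights with $\Omega=\Omega'+\xi$, and put $C=M_{\Omega'}\circ M$. Then $\chi(C)$ is $t^{\bm(\Omega)}$ up to a power of $v$. By Lemma~\ref{lem:leading}, $C$ has exactly one visible composition factor, and it is $M_\Omega$.

So there are submodules $C''\subset C'\subseteq C$ with $C'/C''\cong M_\Omega$, and with $C''$ and $C/C'$ invisible. By Lemma~\ref{lem:shuffle}, the maps
\[
C\circ X\longleftarrow C'\circ X\longrightarrow M_\Omega\circ X
\]
are bijective on visible parts, naturally in $X$. Intersect $M_{\Omega'}\circ W$ with $C'\circ X$, take the image in $M_\Omega\circ X$, and apply the first case. We obtain $Y\subseteq X$ with
\[
\V(M_{\Omega'}\circ W)=\V(M_{\Omega'}\circ M\circ Y).
\]
Put $W_1=W+M\circ Y$. Then $M_{\Omega'}\circ W_1$ has this same visible part. Convolution with $M_{\Omega'}$ multiplies ladder characters by a monomial. Hence $W$, $M\circ Y$ and $W_1$ have equal ladder characters at $v=1$. Since the first two are contained in the third, all three have the same visible part.
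\end{proof}

\section{Notched Partitions}\label{sec:notch}

From now on fix $\Lambda=\sum_j\Lambda_{g_j}$ and $n$, and put $K=en-1$. Then every word of length $n$ is a ladder word, and every node of a multipartition of size at most $n$ has height at most $K$. Nodes of ordinary partitions are written $(r,c)$ and have height $(e-1)r+c$.

Choose $H\in e\N$ and nodes $(r_j,c_j)$ of height $H+g_j$. The $j$-th \emph{notch} is
\[
\mathcal N_j=\{(r,c):r\ge r_j,\ c\ge c_j,\ h(r,c)\le H+K\}.
\]
We require that the rows meeting $\mathcal N_j$ all precede those meeting $\mathcal N_{j+1}$, with at least one row in between. A notch meets at most $2n$ rows, so we may take
\begin{equation}\label{eq:choice}
H=3ne\ell,\qquad r_j=3nj.
\end{equation}

\begin{definition}
Let $\kappa$ be the partition consisting of the nodes of height at most $H+K$ that lie in no notch. For a multipartition $\bla$ of size at most $n$, let $\hat\lambda$ be obtained from $\kappa$ by placing $\lambda^{(j)}$ in $\mathcal N_j$, with its corner at $(r_j,c_j)$. Put $N=|\kappa|+n$.
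\end{definition}

With the choice \eqref{eq:choice}, the partition $\hat\lambda$ has at most $4ne\ell$ columns and $8n\ell$ rows. So $N\le32e\ell^2n^2$.

\begin{example}
Let $e=2$, $n=1$ and $\Lambda=2\Lambda_0$, so that $\HH^\Lambda_1=\F[y]/(y^2)$. We may take $H=4$, with corners $(0,4)$ and $(3,1)$. Cutting the two notches from $(6,5,4,3,2,1)$ leaves $\kappa=(4,4,4,1,1,1)$. The two bipartitions of $1$ become $(5,4,4,1,1,1)$ and $(4,4,4,2,1,1)$.
\end{example}

Write $\chi^+$ for the ladder character with syllables $0,\dots,H+K$. Write its exponents as $(\bb',\bb)$, where $\bb'$ has $H$ entries and $\bb$ has $K+1$. The numbers of nodes of $\kappa$ at each height form the exponent $(\bn,\bm)$, where
\[
\bn=(n^0_0,\dots,n^0_{H-1}),\qquad m_k=n^0_{H+k}-\sum_jn_k^{g_j}.
\]
The number of nodes of $\kappa$ of height $H+k$ in rows before row $r_j$ is
\[
m^{(j)}_k=r_j-\sum_{j'<j}n^{g_{j'}}_k .
\]
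By Lemma~\ref{lem:frozen}, the sequences $\bm$ and $\bm^{(j)}$ are frozen. Let $\xi^{(j)}$ be the type of $\bm^{(j)}$. If $\beta^{(j)}$ is the content of $\lambda^{(j)}$, put
\[
c(\bla)=\sum_{j=1}^\ell\Big(\sum_{k\equiv g_j}m_k^{(j)}-\big(|\bm^{(j)}|-\xi^{(j)},\,\beta^{(j)}\big)\Big).
\]

\begin{proposition}\label{prop:notch}
If $\bla$ has size at most $n$, then
\[
\chi^+(S^{\hat\lambda})=v^{c(\bla)}\sum_\ba\chi_\ba(S^\bla)\,t^{(\bn,\bm+\ba)}.
\]
Any other partition $\nu\supseteq\kappa$ of size at most $N$ has $\chi^+(S^\nu)=0$.
\end{proposition}
\begin{proof}
Such a partition $\nu$ has a node of height greater than $H+K$, so it has no ladder tableau. This proves the last statement.

For the first we use the following observation.
\begin{quote}
$(*)$ A node of $\kappa$ of height at most $H+K-e$ has its right neighbour or its lower neighbour in $\kappa$.
\end{quote}
Indeed, otherwise both neighbours lie in notches. They lie in adjacent rows, so they are in the same notch. That notch would then contain the node itself.

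Let $\hat T$ be a ladder tableau of shape $\hat\lambda$. By \eqref{eq:delay}, $\hat T=h$ on nodes of height greater than $H+K-e$. By $(*)$ and \eqref{eq:delay}, it follows that $\hat T=h$ on all of $\kappa$. On the notches, $\hat T-H$ is a ladder tableau $T$ of shape $\bla$. Conversely every $T$ extends in this way, because $T\ge h$. The exponent of $\hat T$ is $(\bn,\bm+\ba(T))$. By \eqref{eq:specht}, it remains to show that $d(\hat T)-d(T)=c(\bla)$.

Fix a syllable $s$. An addable $s$-node of $\hat T_{\le s}$ has height at most $s+e-1$, and hence at most $s$. All nodes of $\kappa$ of such heights are already present, so it lies in a notch. A node of $\kappa$ that is an $s$-node of $\hat T_{<s}$ has height at most $s-e$. By $(*)$ it has a neighbour in $\hat T_{<s}$, so it is not removable. In particular the syllables $s<H$ contribute nothing to $d(\hat T)$.

Now let $s=H+k$. An addable $k$-node of $T_{\le k}$ has height at most $k$. (For the corner of an empty component this uses $0\le g_j<e$.) So it lies in its notch, and its neighbours in $\kappa$ are present in $\hat T_{\le s}$. Therefore the addable $s$-nodes of $\hat T_{\le s}$ are exactly the addable $k$-nodes of $T_{\le k}$. Likewise the removable $s$-nodes of $\hat T_{<s}$ are exactly the removable $k$-nodes of $T_{<k}$. The notches are ordered like the components of $\bla$. Hence the nodes of $\bla$ contribute $d(T)$ to $d(\hat T)$.

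It remains to count the contribution of a node $x\in\kappa$ of height $s$. Let $x'\in\mathcal N_j$ have height at most $s$. If $x$ lies in a row before $r_j$, then $x'$ is below $x$. Otherwise $x$ lies in a column before $c_j$, and comparing heights shows that $x$ is below $x'$. So there are exactly $m_k^{(j)}$ nodes $x$ that count the addable and removable nodes in component $j$.

Let $\ba^{(j)}$ be the exponent of the $j$-th component of $T$. In that component, the number of addable $k$-nodes of $T_{\le k}$ minus the number of removable $k$-nodes of $T_{<k}$ is
\[
\Big(\Lambda_{g_j}-\sum_{k'<k}a^{(j)}_{k'}\alpha_{k'},\ \alpha_k\Big)-a_k^{(j)}=(\Lambda_{g_j},\alpha_k)-f_k(\ba^{(j)}).
\]
Multiplying by $m_k^{(j)}$ and summing gives
\[
d(\hat T)-d(T)=\sum_j\Big(\sum_{k\equiv g_j}m^{(j)}_k-\langle\bm^{(j)},\ba^{(j)}\rangle\Big).
\]
By \eqref{eq:pair}, this is $c(\bla)$.
\end{proof}

\section{The Truncation Functor}\label{sec:functor}

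Let
\[
E=1_{[\bn]}\otimes E_K\in R_N.
\]
Here $1_{[\bn]}$ acts on the first $\sum_{k<H}n^0_k$ strands, and $E_K$ acts on the remaining strands. We use the same letter for the image of $E$ in $\HH_N$. For an $R_n$-module $X$, define
\[
\Phi(X)=E\,(S^\kappa\circ X).
\]
This is an exact functor to $ER_NE$-modules, and it takes graded modules to graded modules.

\subsection{Submodules of $\Phi(X)$}
Let $M=1_{[\bn]}S^\kappa$, regarded as a module over the quiver Hecke algebra on the remaining strands of $S^\kappa$. By Proposition~\ref{prop:notch} for the empty multipartition, $\chi^+(S^\kappa)$ is $t^{(\bn,\bm)}$ up to a power of $v$. So $M$ is frozen, with exponent $\bm$.

Since $e\mid H$, Lemma~\ref{lem:shuffle} gives, at $v=1$,
\begin{equation}\label{eq:phi}
\sum_\bb\chi^+_{(\bn,\bb)}(S^\kappa\circ X)\,t^\bb=t^\bm\chi(X)=\chi(M\circ X).
\end{equation}
The shuffles that fix the first $\sum_{k<H}n_k^0$ strands give a natural inclusion $M\circ X\subseteq1_{[\bn]}(S^\kappa\circ X)$. By \eqref{eq:phi} it restricts to an equality
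\begin{equation}\label{eq:phiV}
\Phi(X)=\V(M\circ X).
\end{equation}
Every word of length $n$ is a ladder word, so $\Phi(X)\ne0$ whenever $X\neq0$.

\begin{proposition}\label{prop:ff}
Every $ER_NE$-submodule of $\Phi(X)$ is $\Phi(Y)$ for a submodule $Y\subseteq X$. The functor $\Phi$ is fully faithful.
\end{proposition}
\begin{proof}
Let $U\subseteq\Phi(X)$ be a submodule. Let $R'$ be the quiver Hecke algebra on the strands where $E_K$ acts. Then $U$ is stable under $1_{[\bn]}\otimes E_KR'E_K$. So the submodule $W=R'U$ of $M\circ X$ satisfies $\V W=U$. The first claim now follows from Proposition~\ref{prop:lattice} and \eqref{eq:phiV}.

The functor $\Phi$ is exact and kills no nonzero module, so it is faithful. The graph of a homomorphism $\varphi:\Phi(X)\to\Phi(X')$ is $\Phi(Y)$ for some $Y\subseteq X\oplus X'$. The projection $Y\to X$ becomes an isomorphism under $\Phi$, so it is an isomorphism. Thus $Y$ is the graph of a homomorphism $X\to X'$ whose image under $\Phi$ is $\varphi$.
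\end{proof}

\subsection{Descent to Level One}
\begin{proposition}\label{prop:levelone}
If $X$ is an $\HH_n^\Lambda$-module, then the action of $ER_NE$ on $\Phi(X)$ factors through $E\HH_NE$.
\end{proposition}
\begin{proof}
Let $P$ be the largest quotient of $S^\kappa\circ R_n$ that is an $\HH_N$-module. This is the module induced from $S^\kappa$ by $n$ steps at level one, and it carries a right action of $R_n$. We will show that $EP\cong\Phi(\HH_n^\Lambda)$. This suffices, since $\Phi$ is exact and $X$ is a quotient of a free $\HH^\Lambda_n$-module.

\textbf{Step 1.} \textit{The right action of $R_n$ on $EP$ factors through $\HH_n^\Lambda$.}

Fix $i\in I$ and put $\omega=(\Lambda,\alpha_i)$. Write $R(\alpha_i)=\F[y]$, and consider the level one module $F_iS^\kappa$. Let $\mathbf e_k$ be the $k$-th unit vector. By (S2) and Proposition~\ref{prop:notch}, at $v=1$,
\[
\chi^+(F_iS^\kappa)=\omega\sum_{k\equiv i}t^{(\bn,\bm+\mathbf e_k)},
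\]
because exactly $\omega$ notches have a corner of residue $i$.

For $k\equiv i$, the space $1_{[(\bn,\bm+\mathbf e_k)]}(S^\kappa\circ\F[y])$ is a free right $\F[y]$-module. It has rank one by \eqref{eq:phi}. Its graded quotient $1_{[(\bn,\bm+\mathbf e_k)]}F_iS^\kappa$ has dimension $\omega$, so it is $\F[y]/(y^\omega)$. Hence the submodule $Z=(F_iS^\kappa)y^\omega$ has $\chi^+(Z)=0$.

Let $1_{i,*}\in R_n$ be the sum of the $1_\bi$ with $i_1=i$. Then $P1_{i,*}$ is a quotient of $F_iS^\kappa\circ R_{n-1}$, and $P1_{i,*}y_1^\omega$ is the image of $Z\circ R_{n-1}$. By Lemma~\ref{lem:shuffle}, this image has $\chi^+=0$. So $EP1_{i,*}y_1^\omega=0$, as required.

\textbf{Step 2.} \textit{Comparison of dimensions.}

By Step 1, the surjection $\Phi(R_n)\to EP$ factors through a surjection $\Phi(\HH_n^\Lambda)\to EP$.

By (S2), $[P]$ is the sum of the classes $[S^\nu]$, one for each way of adding $n$ nodes in turn to $\kappa$. The partition $\hat\lambda$ arises in $\dim S^\bla$ ways. Proposition~\ref{prop:notch} and (S1) give, at $v=1$,
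\[
\sum_\bb\chi^+_{(\bn,\bb)}(P)\,t^\bb=t^\bm\sum_\bla(\dim S^\bla)\,\chi(S^\bla)=t^\bm\chi(\HH_n^\Lambda).
\]
By \eqref{eq:phi}, the spaces $EP$ and $\Phi(\HH_n^\Lambda)$ have the same dimension. So the surjection is an isomorphism.
\end{proof}

\subsection{Proof of the Main Theorem}
By Propositions~\ref{prop:ff} and~\ref{prop:levelone}, $\Phi$ identifies $\HH_n^\Lambda\md$ with a full subcategory of $E\HH_NE\md$. This subcategory is closed under finite direct sums and submodules, and also under quotients since $\Phi$ is exact. It is therefore the module category of $E\HH_NE/J$, where $J$ is the annihilator of $\Phi(\HH_n^\Lambda)$. This proves (i).

If $L$ is simple, then so is $\Phi(L)$. Hence $\Phi(L)\cong E\hat L$ for a unique simple $\HH_N$-module $\hat L$, and $L\mapsto\hat L$ is injective. For a graded $\HH_N$-module $D$, put
\[
\chi^E(D)=\sum_\bb\chi^+_{(\bn,\bb)}(D)\,t^\bb .
\]

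A ladder tableau on a partition has at most $n^0_0+\dots+n_k^0$ entries $\le k$. So every exponent $(\bb',\bb)$ occurring in $\chi^+(D)$ has $\bb'\le\bn$ lexicographically. If $D$ is simple and $ED\neq0$, it follows that $\chi^E(D)$ contains the leading term of $\chi^+(D)$. By Lemma~\ref{lem:leading}, these polynomials $\chi^E(D)$ have distinct leading exponents, each with coefficient $1$. In particular they are linearly independent over $\Z[v^{\pm1}]$.

The graded modules $E\hat L$ and $\V(M\circ L)$ agree up to shift. Since $M$ is frozen, $\chi^E(\hat L)$ equals $t^\bm\chi(L)$ up to a power of $v$. Both have leading coefficient $1$, so
\begin{equation}\label{eq:simple}
\chi^E(\hat L)=t^\bm\chi(L).
\end{equation}
Proposition~\ref{prop:notch} now gives
\begin{align*}
\sum_D[S^{\hat\lambda}:D]_v\,\chi^E(D)&=\chi^E(S^{\hat\lambda})=v^{c(\bla)}t^\bm\chi(S^\bla)\\
&=v^{c(\bla)}\sum_L[S^\bla:L]_v\,\chi^E(\hat L).
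\end{align*}
Comparing coefficients proves (ii). \qed

\begin{remark}
The label of $\hat L$ is explicit. In James's labelling by $e$-regular partitions, the leading exponent of $D^\nu$ lists the sizes of the ladders of $\nu$; this is the regularisation theorem \cite{Ja,LLT}. By \eqref{eq:simple}, $\hat L=D^\nu$ for the $e$-regular partition $\nu$ whose ladder sizes are $(\bn,\bm+\ba(L))$.
\end{remark}

\section{Consequences}\label{sec:cons}

Let $L$ be a simple module over $\mathbb Q$. Its graded character is a sum $\sum_{L'}a_{L,L'}(v)\operatorname{ch}L'$ over the simple modules $L'$ defined over $\F$. The coefficients are the graded adjustment numbers \cite{BK2}.

\begin{corollary}
Over any field, the graded character of a simple $\HH^\Lambda_n$-module $L$ can be read off from that of $\hat L$ by \eqref{eq:simple}. The graded adjustment numbers satisfy
\[
a_{L,L'}(v)=a_{\hat L,\hat L'}(v).
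\]
\end{corollary}
\begin{proof}
Every word of length $n$ is a ladder word, so $\chi(L)$ determines the whole character of $L$. The sequence $\bm$ does not depend on the field. So \eqref{eq:simple} gives $\chi^E(\hat L)=\sum_{L'}a_{L,L'}(v)\chi^E(\hat L')$. Now use the linear independence of the nonzero $\chi^E(D)$.
\end{proof}

\begin{corollary}
Let $q\in\F^\times$ have finite order $e\ge2$.
\begin{enumerate}[(i)]
\item Suppose $-Q$ is a power of $q$. Then the decomposition matrix of the Hecke algebra of type $B_n$ with parameters $(Q,q)$ is a submatrix of that of $\HH_N$, for some $N\le128en^2$.
\item Consider a standard module of the affine Hecke algebra of $GL_n$, attached to a multisegment with eigenvalues in $q^\Z$. Its composition multiplicities are decomposition numbers of $\HH_N$, for some $N\le32en^4$.
\end{enumerate}
The analogue of (ii) holds for the degenerate affine Hecke algebra in characteristic $p$, with integral eigenvalues and with $\HH_N=\F\mathfrak S_N$.
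\end{corollary}
\begin{proof}
The algebra in (i) is $\HH_n^\Lambda$ with $\ell=2$. A standard module is induced from $\ell\le n$ one-dimensional modules, one for each segment. It has the same character as a Specht module whose $\ell$ components are single rows, so the two have the same composition factors.
\end{proof}

Call an algebra of the form $EAE/J$ a \emph{subquotient} of $A$. Maksimau \cite{Ma} proves that each $R(\beta)$ for the cyclic quiver of length $e$ is a subquotient, as a graded algebra, of some $R(\beta')$ for the cyclic quiver of length $e+1$.

\begin{corollary}
Let $\F$ have characteristic $p$, and let $2\le e\le p$. Every block of $\HH_n^\Lambda$ is Morita equivalent to a subquotient of $\F\mathfrak S_N$ for some $N$.
\end{corollary}
\begin{proof}
Such a block is a finite-dimensional graded quotient of some $R(\beta)$. Apply Maksimau's theorem $p-e$ times. This gives a graded surjection onto the block from $E'R(\beta')E'$, where now the quiver has length $p$.

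The surjection kills all elements of large degree. For large $d$, the ideal generated by $y_1^d$ lies in large degree. So the block is a subquotient of a cyclotomic quotient of $R(\beta')$, to which the Main Theorem applies with quantum characteristic $p$. Since idempotents lift in finite-dimensional algebras, the relation of being Morita equivalent to a subquotient is transitive.
\end{proof}

\section{Further work}\label{sec:further}

\subsection{Quasi-hereditary Covers}
The partition $\kappa$ remembers where each notch lies, but the simple modules $\hat L$ record only ladder sizes. For that reason our argument does not reach the additional simple modules of a cyclotomic $q$-Schur algebra.

\begin{question}
Is every cyclotomic $q$-Schur algebra Morita equivalent to a subquotient of some $\HH_N$ with the same quantum characteristic?
\end{question}

\subsection{Lowering the Quantum Characteristic}
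Subdivision raises $e$ and the Main Theorem lowers the level. We do not know whether $e$ can be lowered too.

\begin{question}
Over a fixed field, is every block in quantum characteristic $e$ Morita equivalent to a subquotient of some $\HH_N$ in quantum characteristic $2$?
\end{question}

\begin{thebibliography}{KKKO}

\bibitem[Ar]{Ar} S. Ariki, \emph{On the decomposition numbers of the Hecke algebra of $G(m,1,n)$}, J. Math. Kyoto Univ. 36 (1996).

\bibitem[AK]{AK} S. Ariki and K. Koike, \emph{A Hecke algebra of $(\Z/r\Z)\wr\mathfrak S_n$ and construction of its irreducible representations}, Adv. Math. 106 (1994).

\bibitem[BS]{BS} C. Bowman and L. Speyer, \emph{Kleshchev's decomposition numbers for diagrammatic Cherednik algebras}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem[BK1]{BK1} J. Brundan and A. Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. 178 (2009).

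\bibitem[BK2]{BK2} J. Brundan and A. Kleshchev, \emph{Graded decomposition numbers for cyclotomic Hecke algebras}, Adv. Math. 222 (2009).

\bibitem[BKW]{BKW} J. Brundan, A. Kleshchev and W. Wang, \emph{Graded Specht modules}, J. Reine Angew. Math. 655 (2011).

\bibitem[CMT]{CMT} J. Chuang, H. Miyachi and K. M. Tan, \emph{Kleshchev's decomposition numbers and branching coefficients in the Fock space}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem[DJ]{DJ} R. Dipper and G. James, \emph{Representations of Hecke algebras of type $B_n$}, J. Algebra 146 (1992).

\bibitem[DM]{DM} R. Dipper and A. Mathas, \emph{Morita equivalences of Ariki--Koike algebras}, Math. Z. 240 (2002).

\bibitem[Er]{Er} K. Erdmann, \emph{Decomposition numbers for symmetric groups and composition factors of Weyl modules}, J. Algebra 180 (1996).

\bibitem[GLTV]{GLTV} T. Goertzen, A. Lacabanne, D. Tubbenhauer and P. Vaz, \emph{Hexagonal webs, Schubert torsion and Kazhdan--Lusztig coefficients}, arXiv:2612.26103.

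\bibitem[HM1]{HM1} J. Hu and A. Mathas, \emph{Graded cellular bases for the cyclotomic Khovanov--Lauda--Rouquier algebras of type $A$}, Adv. Math. 225 (2010).

\bibitem[HM2]{HM2} J. Hu and A. Mathas, \emph{Graded induction for Specht modules}, Int. Math. Res. Not. (2012).

\bibitem[Ja]{Ja} G. James, \emph{On the decomposition matrices of the symmetric groups II}, J. Algebra 43 (1976).

\bibitem[KK]{KK} S.-J. Kang and M. Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. 190 (2012).

\bibitem[KKK]{KKK} S.-J. Kang, M. Kashiwara and M. Kim, \emph{Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras}, Invent. Math. 211 (2018).

\bibitem[KKKO]{KKKO} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. 151 (2015).

\bibitem[KKOP]{KKOP} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Localizations for quiver Hecke algebras}, Pure Appl. Math. Q. 17 (2021); part II, Proc. Lond. Math. Soc. 127 (2023).

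\bibitem[KL]{KL} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory 13 (2009); part II, Trans. Amer. Math. Soc. 363 (2011). Section numbers refer to part I.

\bibitem[Kl]{Kl} A. Kleshchev, \emph{On decomposition numbers and branching coefficients for symmetric and special linear groups}, Proc. London Math. Soc. 75 (1997).

\bibitem[LLT]{LLT} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{Hecke algebras at roots of unity and crystal bases of quantum affine algebras}, Comm. Math. Phys. 181 (1996).

\bibitem[Ma]{Ma} R. Maksimau, \emph{Categorical representations and KLR algebras}, Algebra Number Theory 12 (2018).

\bibitem[MSS]{MSS} S. Martin, C. Sen\'ecal and R. A. Spencer, \emph{Cell modules for the Temperley--Lieb algebra in mixed characteristic}, arXiv:2601.17445.

\bibitem[MNSS]{MNSS} R. Muth, T. Nicewicz, L. Speyer and L. Sutton, \emph{A skew Specht perspective of RoCK blocks and cuspidal systems for KLR algebras in affine type $A$}, preprint (2024).

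\bibitem[Qi]{Qi} T. Qin, \emph{Subdivision and runner removal theorems}, arXiv:2602.22494.

\bibitem[Ro]{Ro} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[Sp1]{Sp1} R. A. Spencer, \emph{The modular Temperley--Lieb algebra}, arXiv:2011.01328.

\bibitem[Sp2]{Sp2} R. A. Spencer, \emph{Modular valenced Temperley--Lieb algebras}, arXiv:2108.10011.

\bibitem[Spe]{Spe} L. Speyer, \emph{The minimal counterexample to James's conjecture}, arXiv:2601.08218.

\bibitem[Wi]{Wi} G. Williamson, \emph{Schubert calculus and torsion explosion}, J. Amer. Math. Soc. 30 (2017).

\end{thebibliography}

\end{document}
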